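\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[Theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp angle conditions for monomial weights]{Sharp angle conditions for elliptic equations with monomial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35J70, 35J75, 35B53, 35J25}
\keywords{Monomial weights; conormal problem; Schauder estimates; non-obtuse corners; Liouville theorems.}

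\begin{abstract}
We consider the conormal problem in an orthant for divergence form equations with weight $\prod_{i=1}^n y_i^{a_i}$, $a_i>-1$. Cora, Fioravanti, Pagliarin and Vita obtained $C^{0,\alpha}$ and $C^{1,\alpha}$ estimates up to the corners under an orthogonality condition and a symmetry condition on the coefficients. We remove the symmetry condition, answering their question, and we replace orthogonality by an inequality. If the block $S$ of the coefficients in the weighted directions is symmetric at the corners, the estimates hold for all $\alpha<1$ and all weights as soon as the dihedral angles are non-obtuse. For nonsymmetric $S$ we prove the corresponding result when $a_i\ge0$, and for all weights when $n=2$. We show that these conditions are sharp. The main tools are Liouville theorems for solutions of subquadratic growth.
\end{abstract}

\maketitle

\section{Introduction}

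The purpose of this paper is to determine which corners are compatible with a Schauder theory for elliptic equations that degenerate, or blow up, on several crossing hyperplanes.

H\"older continuity for weighted equations goes back to \cite{FKS}. When the weight is a power of the distance to one hyperplane, Schauder estimates were developed in \cite{STV,TTV}. Monomial weights appear in the Sobolev and isoperimetric inequalities of \cite{CR}, and their regularity theory was recently started in \cite{CFPV}, which is the point of departure of this work.

Without weights, the role of the angles is well understood for the Laplacian. Solutions of the Neumann problem are Lipschitz in convex domains \cite{Maz}, and $C^{1,\alpha}$ for a small $\alpha$ in convex polytopes (see e.g. \cite{BFJR}). Edelen and Li \cite{EL} have proved $C^{2,\alpha}$ regularity, for a small $\alpha$, in polyhedral cones with non-obtuse dihedral angles, together with a sharp eigenvalue bound on the links.

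Let $d\ge2$, $1\le n\le d$ and $z=(x,y)\in\R^{d-n}\times\R^n$. Set $\R^d_*=\R^{d-n}\times(0,\infty)^n$, $B_r^*=B_r\cap\R^d_*$ and $\Sigma_i=\{y_i=0\}$. For $a\in(-1,\infty)^n$ let
\[
\omega^a=\prod_{i=1}^ny_i^{a_i},\qquad d\mu=\omega^a\,dz\ \text{ on }\R^d_*,\qquad D=d+\sum_{i=1}^n\max\{a_i,0\}.
\]
We study
\begin{equation}\label{eq:main}
\begin{cases}
-\dive(\omega^aA\D u)=\omega^af+\dive(\omega^aF)&\text{in }B_1^*,\\
\omega^a(A\D u+F)\cdot e_{y_i}=0&\text{on }\partial B_1^*\cap\Sigma_i,\ i=1,\dots,n.
\end{cases}
\end{equation}
A weak solution is a function $u\in H^1(B_1^*,\mu)$ such that
\[
\int A\D u\cdot\D\phi\,d\mu=\int(f\phi-F\cdot\D\phi)\,d\mu\qquad\text{for all }\phi\in C_c^\infty(B_1).
\]
The matrix $A$ is not assumed to be symmetric. It is always continuous on $\overline{B_1^*}$, with
\begin{equation}\label{eq:ell}
|A|\le\Lambda,\qquad A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad\lambda>0.
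\end{equation}
We call $S$ its lower right $n\times n$ block, so that $S_{ij}=Ae_{y_j}\cdot e_{y_i}$.

The main result of \cite{CFPV} has two structural hypotheses. The first is the orthogonality condition $S_{ij}=S_{ji}=0$ on $\Sigma_i\cap\Sigma_j$. The second, for $n\ge2$, is the symmetry condition $Ae_{x_j}\cdot e_{y_i}=Ae_{y_i}\cdot e_{x_j}$ on $\Sigma_i$, and its necessity is left there as an open question. We impose nothing on the mixed entries, and we weaken orthogonality as follows.

\begin{ass}\label{ass}
One of the following holds:
\begin{enumerate}
\item[(a)] $S_{ij}=S_{ji}\le0$ on $\Sigma_i\cap\Sigma_j$, for all $i\ne j$;
\item[(b)] $a\in[0,\infty)^n$, and $S_{ij}\le0$ on $\Sigma_i\cap\Sigma_j$ for all $i\ne j$;
\item[(c)] $n=2$, and $(1+a_1)S_{12}+(1+a_2)S_{21}\le0$ on $\Sigma_1\cap\Sigma_2$.
\end{enumerate}
\end{ass}

For symmetric $S$, the dihedral angle between $\Sigma_i$ and $\Sigma_j$ in the metric of the operator has cosine $-S_{ij}/\sqrt{S_{ii}S_{jj}}$. Thus (a) says that no dihedral angle is obtuse, and orthogonality is its equality case.

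\begin{Theorem}[Regularity at non-obtuse corners]\label{T1}
Let $a\in(-1,\infty)^n$, let $A$ satisfy \eqref{eq:ell} and Assumption \ref{ass}, and let $u$ be a weak solution to \eqref{eq:main}.
\begin{enumerate}
\item[$i)$] Let $\frac D2<p<\infty$, $D<q<\infty$ and $0<\alpha\le\min\{2-\frac Dp,1-\frac Dq\}$. If $f\in L^p(B_1^*,\mu)$ and $F\in L^q(B_1^*,\mu)^d$, then $u\in C^{0,\alpha}(B_r^*)$ for all $r<1$, and
\[
\|u\|_{C^{0,\alpha}(B^*_{1/2})}\le C\big(\|u\|_{L^2(B_1^*,\mu)}+\|f\|_{L^p(B_1^*,\mu)}+\|F\|_{L^q(B_1^*,\mu)}\big).
\]
The constant depends only on $d,a,\lambda,\Lambda,p,q,\alpha$ and a modulus of continuity of $A$.
\item[$ii)$] Let $D<p<\infty$ and $0<\alpha\le1-\frac Dp$. If $f\in L^p(B_1^*,\mu)$, $F\in C^{0,\alpha}(B_1^*)$ and $\|A\|_{C^{0,\alpha}(B_1^*)}\le L$, then $u\in C^{1,\alpha}(B_r^*)$ for all $r<1$, and
\[
\|u\|_{C^{1,\alpha}(B^*_{1/2})}\le C\big(\|u\|_{L^2(B_1^*,\mu)}+\|f\|_{L^p(B_1^*,\mu)}+\|F\|_{C^{0,\alpha}(B_1^*)}\big).
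\]
The constant depends only on $d,a,\lambda,\Lambda,p,\alpha,L$. Moreover, $(A\D u+F)\cdot e_{y_i}=0$ at every point of $B_1\cap\partial\R^d_*\cap\Sigma_i$.
\end{enumerate}
\end{Theorem}

Case (a) contains \cite[Theorem 1.1]{CFPV} and shows that the symmetry condition there is not needed. The next result shows that the inequalities in Assumption \ref{ass} are the right ones.

\begin{Theorem}[Necessity]\label{T2}
Let $a\in(-1,\infty)^n$ and let $A$ be a constant matrix satisfying \eqref{eq:ell}. Suppose that $(1+a_i)S_{ij}+(1+a_j)S_{ji}>0$ for some $i\ne j$. Then there are $\alpha\in(0,1)$, $f\in L^\infty(B_1^*)$, $F\in C^{0,\alpha}(B_1^*)$ and a weak solution to \eqref{eq:main} that is not in $C^{1,\alpha}(B_{1/2}^*)$.
\end{Theorem}

For constant coefficients we therefore have three characterizations.
\begin{itemize}
\item[$-$] If $S$ is symmetric, conclusion $ii)$ holds for all $\alpha<1$ if and only if (a) holds.
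\item[$-$] If $n=2$, it holds for all $\alpha<1$ if and only if (c) holds.
\item[$-$] For general $S$ and $n$, it holds for all $\alpha<1$ and all $a\in[0,\infty)^n$ if and only if $S_{ij}\le0$ for all $i\ne j$. For necessity, take $a_i$ large.
\end{itemize}

When the powers are nonnegative, part of the theory needs no angle condition.

\begin{Theorem}[Arbitrary angles]\label{T3}
Let $a\in[0,\infty)^n$, let $A$ satisfy \eqref{eq:ell}, and suppose that $S_{ij}=S_{ji}$ on $\Sigma_i\cap\Sigma_j$ for all $i\ne j$. Then conclusion $i)$ of Theorem \ref{T1} holds as stated. Conclusion $ii)$ holds under the further restriction $\alpha\le\alpha_0$, where $\alpha_0=\alpha_0(n,a,\Lambda/\lambda)>0$.
\end{Theorem}

The sign of $a$ matters here: with one negative power and an obtuse angle, the H\"older exponent can be arbitrarily small (Proposition \ref{P:neg}).

The proofs have three steps.
\begin{enumerate}
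\item[$i)$] Liouville theorems for constant coefficients, in Section \ref{S:liou}. The one in \cite{CFPV} is for diagonal $S$ and proceeds one variable at a time, which is no longer possible. In case (a) we use a Gaussian Poincar\'e inequality with constant $1/2$, valid even when $\omega^a$ is not log-concave. In case (b) we use an order-preserving resolvent, and in case (c) a stream function.
\item[$ii)$] Pointwise expansions along $\{y=0\}$, by a compactness argument in the spirit of \cite{Sim}. It needs no a priori regularity and no regularization of the weight. See Section \ref{S:reg}.
\item[$iii)$] An induction on the number of hyperplanes, also in Section \ref{S:reg}.
\end{enumerate}
The counterexamples are in Section \ref{S:opt}. The Poincar\'e inequality also extends the eigenvalue bound of \cite{EL} for non-obtuse spherical simplices to all monomial weights and to all simplices of diameter at most $\pi/2$ (Corollary \ref{C:simplex}).

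We do not obtain a complete characterization for nonsymmetric $S$ when $n\ge3$. In particular, we do not know whether the restriction $a_i\ge0$ can be removed from (b).

\subsection*{Notation}
We put $\delta_i=1+a_i$ and $N=d+\sum_ia_i$. Thus $0<N\le D$ and $\mu(B_r^*)=cr^N$. We write
\[
\|u\|_r=\Big(\frac1{\mu(B_r^*)}\int_{B_r^*}u^2\,d\mu\Big)^{1/2}.
\]
The set $\{y=0\}$ is called the \emph{spine}. A matrix $S$ is \emph{elliptic} if $S\xi\cdot\xi>0$ for $\xi\ne0$. For $H\subset\{1,\dots,n\}$, we let $S_H=(S_{ij})_{i,j\in H}$ and $a_H=(a_i)_{i\in H}$. When $d=n$ we write $y$ for $z$.

\section{Functional framework}

The space $H^1(B_R^*,\mu)$ is the completion of $C^\infty(\overline{B_R^*})$ in the natural norm. We use the following facts from \cite[Section 3]{CFPV}.
\begin{enumerate}
\item[(F1)] $H^1(B_R^*,\mu)$ consists of all $u\in W^{1,1}_\loc(B_R^*)$ with $u,\D u\in L^2(\mu)$.
\item[(F2)] If $u\in H^1(B_R^*,\mu)$ vanishes near $\partial B_R$, then $\|u\|_{L^s(\mu)}\le C\|\D u\|_{L^2(\mu)}$ for every finite $s\ge1$ with $s(D-2)\le2D$.
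\item[(F3)] The Poincar\'e--Wirtinger inequality holds in $H^1(B_R^*,\mu)$.
\item[(F4)] Weak solutions with $f=F=0$ are locally H\"older continuous up to $\partial\R^d_*$, with some positive exponent.
\end{enumerate}
The last two are used only in Section \ref{S:opt}. By (F2) and the interior Rellich theorem, bounded subsets of $H^1(B_{2R}^*,\mu)$ are precompact in $L^2(B_R^*,\mu)$. Testing with $\eta^2u$ and using (F2) gives, for $p>D/2$, the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\|\D u\|_{L^2(B_R^*,\mu)}\le C_R\big(\|u\|_{L^2(B_{2R}^*,\mu)}+\|f\|_{L^p(B_{2R}^*,\mu)}+\|F\|_{L^2(B_{2R}^*,\mu)}\big).
\end{equation}

An \emph{entire solution} is a weak solution in every $B_R^*$ with constant coefficients and $f=F=0$. By scaling, it satisfies $\|\D u\|_R\le CR^{-1}\|u\|_{2R}$. If $\|u\|_R$ grows polynomially, a cutoff argument therefore allows exponentially decaying test functions.

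\begin{Lemma}\label{L:const}
Let $d=n$ and $b\in\R^n$. If $\int b\cdot\D\phi\,d\mu=0$ for all $\phi\in C_c^\infty(\R^n)$, then $b=0$.
\end{Lemma}
\begin{proof}
By approximation we may take $\phi=e^{-\theta\cdot y}$ with $\theta\in(0,\infty)^n$. This gives $b\cdot\theta=0$ for all such $\theta$.
\end{proof}

We also recall that
\begin{equation}\label{eq:M}
S\text{ elliptic and }S_{ij}\le0\text{ for }i\ne j\quad\Longrightarrow\quad S^{-1}\text{ has nonnegative entries}.
\end{equation}
Indeed, if $S\xi\ge0$ componentwise, then $0\le S\xi\cdot\xi^-\le-S\xi^-\cdot\xi^-$, so $\xi^-=0$.

Finally, when $d=n$ and $a\in[0,\infty)^n$ we use the smooth weights
\begin{equation}\label{eq:wk}
\omega_k(y)=\prod_{i=1}^ne^{-V_{k,i}(y_i)},\qquad y\in\R^n,
\end{equation}
where $e^{-V_{k,i}}$ is the convolution of $t^{a_i}\chi_{\{t>0\}}$ with the centered Gaussian of variance $k^{-2}$. Then $0\le V_{k,i}''\le k^2$. The lower bound is Pr\'ekopa's theorem, and the upper bound holds because $k^2-V_{k,i}''$ is a positive multiple of a variance. Moreover, $\omega_k\le C(1+|y|)^{N-n}$, and $\omega_k\to\omega^a\chi_{\R^n_*}$ in $L^1_\loc(\R^n)$ and locally uniformly in $\R^n_*$.

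\section{Liouville theorems in the orthant}\label{S:liou}

Let $S$ be a constant elliptic $n\times n$ matrix and let $\beta>0$. We say that $(S,a)$ has property $(L_\beta)$ if every entire solution in $\R^n_*$ with matrix $S$ and
\begin{equation}\label{eq:growth}
\|u\|_R\le CR^\beta\qquad\text{for all }R\ge1
\end{equation}
is constant. Clearly $(L_\beta)$ implies $(L_{\beta'})$ for $\beta'<\beta$. For $n=1$ the property always holds, since the weak formulation forces $y^au'=0$.

\begin{Theorem}[Liouville theorem]\label{T:liou}
Let $S$ be constant and elliptic.
\begin{enumerate}
\item[$i)$] If $(S,a)$ satisfies Assumption \ref{ass}, then it has $(L_\beta)$ for every $\beta<2$.
\item[$ii)$] If $S$ is symmetric and $a\in[0,\infty)^n$, then $(S,a)$ has $(L_{1+\alpha_0})$. Here $\alpha_0\in(0,1)$ depends only on $n$, $a$ and an upper bound for the ratio of the eigenvalues of $S$.
\end{enumerate}
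\end{Theorem}

In cases (b) and (c) we first prove the result for solutions that are $C^1$ on $\overline{\R^n_*}\setminus B_1$ and also satisfy
\begin{equation}\label{eq:grad}
|\D u(y)|\le C|y|^{\beta-1}\qquad\text{for }|y|\ge1.
\end{equation}
This extra hypothesis is removed in Section \ref{S:end}.

\subsection{The unweighted variables}
Let $A$ be constant and elliptic. If $\beta<1$, let $\mathcal P(A)$ be the space of constants. If $1<\beta<2$, let $\mathcal P(A)$ be the space of affine functions $\ell$ with $A\D\ell\cdot e_{y_i}=0$ for all $i$. Since $S$ is invertible, such an $\ell$ is determined by $\ell(0)$ and $\D_x\ell$, which are arbitrary, and it depends continuously on $A$. All elements of $\mathcal P(A)$ are entire solutions. The following reduction is essentially the one in \cite[Section 5]{CFPV}.

\begin{Lemma}\label{L:x}
Let $\beta\in(0,2)\setminus\{1\}$ and suppose that $(S,a)$ has $(L_\beta)$. Then every entire solution in $\R^d_*$ with matrix $A$ that satisfies \eqref{eq:growth} belongs to $\mathcal P(A)$.
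\end{Lemma}
\begin{proof}
By difference quotients and the Caccioppoli inequality, each derivative $\partial_x^\kappa u$ is an entire solution, with $\|\partial_x^\kappa u\|_R\le CR^{\beta-|\kappa|}$. For $|\kappa|>\beta+N/2$ it vanishes. So $u$ is a polynomial in $x$, of some degree $k$.

For $|\kappa|=k$, the function $\partial_x^\kappa u$ depends only on $y$. It is therefore an entire solution in $\R^n_*$ with matrix $S$, and it is constant by $(L_\beta)$. This concludes the proof if $k=0$. Otherwise one of these constants is nonzero, which forces $k=1<\beta$. We then subtract an element of $\mathcal P(A)$ with the same $x$-gradient and are back in the case $k=0$.
\end{proof}

\subsection{Symmetric blocks}
In the rest of this section $d=n$. Let $S$ be symmetric and positive definite. Put $G=S^{-1}$ and $|\xi|_S^2=S\xi\cdot\xi$, and let $\nu$ be the probability measure proportional to $e^{-Gy\cdot y/2}\mu$. By (F1), $C_c^\infty(\R^n)$ is dense in $H^1(\nu)$. The next lemma is a Gaussian form of Almgren's frequency argument.

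\begin{Lemma}\label{L:freq}
Suppose that $\kappa\Var_\nu(u)\le\int|\D u|_S^2\,d\nu$ for all entire solutions $u$ of polynomial growth. Then $(S,a)$ has $(L_\beta)$ for all $\beta<\kappa$.
\end{Lemma}
\begin{proof}
Let $u$ be an entire solution satisfying \eqref{eq:growth}. Put $u_t=u(t\,\cdot)$, $c_t=\int u_t\,d\nu$ and $V(t)=\Var_\nu(u_t)$. Test the equation for $u_t$ with $(u_t-c_t)e^{-Gy\cdot y/2}$. Since $S\D u_t\cdot Gy=y\cdot\D u_t=t\,\partial_tu_t$, we find
\[
\int|\D u_t|_S^2\,d\nu=\int(u_t-c_t)\,y\cdot\D u_t\,d\nu=\frac t2V'(t)\qquad\text{for a.e. }t,
\]
the function $V$ being locally absolutely continuous. Hence $tV'\ge2\kappa V$, and $V(t)\ge t^{2\kappa}V(1)$ for $t\ge1$. But \eqref{eq:growth} gives $V(t)\le Ct^{2\beta}$. So $V(1)=0$.
\end{proof}

We use the Brascamp--Lieb inequality \cite{BL}: if $e^{-W}ds$ is a probability measure on $\R^n$ with $W\in C^2$ and $D^2W>0$, then the variance of a bounded $C^1$ function $g$ is at most $\int(D^2W)^{-1}\D g\cdot\D g\,e^{-W}ds$. Applying convexity inequalities after a coordinatewise change of variables is a known device for unconditional measures; see \cite{CFM,Kla,CLR}. For diagonal $S$, the next result is the spectral gap of the Laguerre operator; see also \cite{LLR}.

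\begin{Proposition}\label{P:gap}
Let $a\in(-1,\infty)^n$ and suppose that $G_{ij}\ge0$ for all $i,j$. Then
\[
2\Var_\nu(g)\le\int|\D g|_S^2\,d\nu\qquad\text{for all }g\in H^1(\nu).
\]
\end{Proposition}
\begin{proof}
We may assume $g\in C_c^\infty(\R^n)$. In the variables $s_i=\log y_i$ we have $\nu=e^{-W}ds$, with
\[
W(s)=\frac12\sum_{i,j}G_{ij}e^{s_i+s_j}-\sum_i\delta_is_i+\text{const}.
\]
The powers enter only through the linear term. With $Y=\operatorname{diag}(y_1,\dots,y_n)$,
\[
D^2W\xi\cdot\xi=\frac12\sum_{i,j}G_{ij}y_iy_j(\xi_i+\xi_j)^2\ge2\sum_{i,j}G_{ij}y_iy_j\xi_i\xi_j=2\,YGY\xi\cdot\xi .
\]
Hence $(D^2W)^{-1}\le\frac12Y^{-1}SY^{-1}$. Since $\D_sg=Y\D_yg$, the Brascamp--Lieb inequality gives the claim.
\end{proof}

Together with \eqref{eq:M} and Lemma \ref{L:freq}, this proves Theorem \ref{T:liou}, $i)$ in case (a). We record a geometric consequence.

\begin{Corollary}\label{C:simplex}
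Let $\Gamma\subset\mathbb S^{n-1}$, $n\ge2$, be a spherical simplex with vertices $q_i$ such that $q_i\cdot q_j\ge0$. Write its points as $\sum y_iq_i$, and let $a\in(-1,\infty)^n$. Then the first nonzero Neumann eigenvalue of $\Gamma$ with weight $\prod y_i^{a_i}$ is at least $2(n+\sum a_i)$.
\end{Corollary}
\begin{proof}
Take $G=(q_i\cdot q_j)$ and $\zeta=\sum y_iq_i$. Apply Proposition \ref{P:gap} to $g=|\zeta|^2\varphi(\zeta/|\zeta|)$, where $\varphi$ has zero weighted mean on $\Gamma$. Since $\int|\zeta|^4d\nu=(N+2)\int|\zeta|^2d\nu$, we get $2(N+2)\int_\Gamma\varphi^2\le\int_\Gamma(4\varphi^2+|\D\varphi|^2)$, with weighted integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:liou}, $ii)$]
We normalize the smallest eigenvalue of $S$ to be $1$. For $g\in H^1(\nu)$ put $m=\int\D g\,d\nu$ and $\sigma^2=\int|\D g-m|_S^2\,d\nu$. We first recall how the $L^2$ method of \cite{CFM} gives
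\begin{equation}\label{eq:cfm}
\Var_\nu(g)\le|m|_S^2+\tfrac12\sigma^2 .
\end{equation}
By density, the approximation \eqref{eq:wk} and a linear change of variables, it suffices to treat $g\in C_c^\infty(\R^n)$, $S=I$ and $\nu=e^{-W}dy$, with $W$ smooth on $\R^n$ and $D^2W\ge I$. Let $\mathcal L=\Delta-\D W\cdot\D$, let $h\in C_c^\infty(\R^n)$, and put $m'=\int\D h\,d\nu$. Bochner's formula, and the Brascamp--Lieb inequality for each $\partial_ih$, give
\[
\int(\mathcal Lh)^2d\nu\ge\int\big(|D^2h|^2+|\D h|^2\big)d\nu\ge|m'|^2+2\int|\D h-m'|^2d\nu .
\]
Therefore
\[
-2\int g\,\mathcal Lh\,d\nu-\int(\mathcal Lh)^2d\nu=2\int\D g\cdot\D h\,d\nu-\int(\mathcal Lh)^2d\nu\le|m|^2+\tfrac12\sigma^2 .
\]
The functions $\mathcal Lh$ are dense among the mean zero functions of $L^2(\nu)$ \cite{CFM}. Taking the supremum over $h$ gives \eqref{eq:cfm}.

Now let $g$ be an entire solution of polynomial growth. By Lemma \ref{L:const} there are $\phi_1,\dots,\phi_n\in C_c^\infty(\R^n)$, depending only on $n$ and $a$, with $\int\D\phi_j\,d\mu=e_j$. The equation gives
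\[
(Sm)_j=\int S(m-\D g)\cdot\D\phi_j\,d\mu,
\]
so $|m|_S^2\le C\sigma^2$. Since $\int|\D g|_S^2d\nu=|m|_S^2+\sigma^2$, inequality \eqref{eq:cfm} yields
\[
\Var_\nu(g)\le\Big(1-\frac1{2(1+C)}\Big)\int|\D g|_S^2\,d\nu .
\]
We conclude by Lemma \ref{L:freq}.
\end{proof}

\subsection{Nonsymmetric blocks and nonnegative powers}
The sign condition in (b) is that of the reflected Brownian motions of Harrison and Reiman \cite{HR}, whose monotonicity is well known \cite{KW}. We prove a weighted version of this monotonicity and deduce quadratic decay from it.

\begin{Proposition}\label{P:mono}
Let $a\in[0,\infty)^n$, and let $S$ be elliptic with $S_{ij}\le0$ for $i\ne j$. An entire solution satisfying \eqref{eq:growth} and \eqref{eq:grad} with $1<\beta<2$ is constant.
\end{Proposition}
\begin{proof}
Let $\theta$ solve $S^\top\theta=(1,\dots,1)$. Its entries are positive by \eqref{eq:M}, and $S\D U\cdot\theta=\sum_i\partial_iU$ for every function $U$. Put $d\pi=e^{-\theta\cdot y}d\mu$. For a fixed large $\kappa$, the form
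\[
(U,\phi)\mapsto\int\Big(\kappa U\phi+S\D U\cdot\D\phi-\phi\sum_i\partial_iU\Big)d\pi
\]
is coercive on $H^1(\pi)$. So for each $g\in L^2(\pi)$ there is a unique $U=\mathcal Rg\in H^1(\pi)$ such that
\begin{equation}\label{eq:res}
\int S\D U\cdot\D\phi\,d\mu=\kappa\int(g-U)\phi\,d\mu\qquad\text{for all }\phi\in C_c^\infty(\R^n),
\end{equation}
and $\|\mathcal Rg\|_{H^1(\pi)}\le C\|g\|_{L^2(\pi)}$. We call a function \emph{monotone} if it is nondecreasing in each variable.

\emph{Step 1. If $g\in L^2(\pi)$ is continuous on $\overline{\R^n_*}$, nonnegative and monotone, then $\mathcal Rg$ is monotone.} By truncation we may assume that $g$ is bounded. Extend it to $\R^n$ as $g(y^+)$. With the weights \eqref{eq:wk}, the operator $\mathcal L_k=\omega_k^{-1}\dive(\omega_kS\D\,\cdot)$ generates the diffusion
\[
dY=b(Y)\,dt+(S+S^\top)^{1/2}dB,\qquad b_j(y)=-\sum_iS_{ij}V_{k,i}'(y_i).
\]
The drift is smooth and globally Lipschitz, and $\partial_ib_j\ge0$ for $i\ne j$. The difference of two solutions with the same Brownian motion solves a linear ODE whose matrix has nonnegative off-diagonal entries. Hence the flow preserves the componentwise order, and
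\[
U_k(y)=\kappa\,\mathbb E_y\int_0^\infty e^{-\kappa t}g(Y_t)\,dt
\]
is monotone. It satisfies $0\le U_k\le\sup g$ and solves $\kappa U_k-\mathcal L_kU_k=\kappa g$ in $\R^n$. Testing with $\eta^2U_k$ gives $\int_{B_R}|\D U_k|^2\omega_k\le CR^N$ for $R\ge1$, uniformly in $k$.

A subsequence converges weakly in $H^1_\loc(\R^n_*)$ to a bounded monotone function $U$, which lies in $H^1(\pi)$ by lower semicontinuity and (F1). We can pass to the limit in the weak formulation. Indeed, $\omega_k\to\omega^a$ uniformly on compact subsets of $\R^n_*$. The remaining part $E$ of the support of $\phi$ contributes at most $C(\int_E\omega_k)^{1/2}$, and $\int_E\omega_k\to\mu(E)$ can be made arbitrarily small. So $U$ satisfies \eqref{eq:res}, and $U=\mathcal Rg$.

\emph{Step 2. For such $g$ and all $t\ge1$,}
\begin{equation}\label{eq:quad}
\int\big|\D\big[(\mathcal Rg)(\cdot/t)\big]\big|\,d\pi\le Ct^{-2}\|g\|_{L^2(\pi)}.
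\end{equation}
Let $U=\mathcal Rg$. By density we may take $\phi=e^{-t\theta\cdot y}$ in \eqref{eq:res}. Using $\partial_iU\ge0$, $g\ge0$ and $U(y/t)\le U(y)$, we obtain
\[
t\int|\D U|\phi\,d\mu\le t\int\sum_i\partial_iU\,\phi\,d\mu=\kappa\int(U-g)\phi\,d\mu\le\kappa t^{-N}\int U(y/t)\,d\pi\le\kappa t^{-N}\int U\,d\pi .
\]
The left side of \eqref{eq:quad} equals $t^{N-1}\int|\D U|\phi\,d\mu$, so \eqref{eq:quad} follows.

\emph{Step 3. Conclusion.} Write $u=v+w$, where $w=\eta u$, $\eta\in C_c^\infty(B_2)$ and $\eta=1$ on $B_1$. For $t\ge1$, a subscript $t$ denotes composition with $y\mapsto ty$. Since $u_t\in H^1(\pi)$ is an entire solution, $\mathcal Ru_t=u_t$. Thus
\[
u=(\mathcal Rv_t)(\cdot/t)+(\mathcal Rw_t)(\cdot/t).
\]
By \eqref{eq:grad}, $|\D v_t|\le C_0t^\beta(1+|y|)$, and $v_t(0)=0$. Let $\Psi=\sum y_i+(\sum y_i)^2$. Then $v_t+C_0t^\beta\Psi$ and $C_0t^\beta\Psi$ are monotone and nonnegative, with $L^2(\pi)$ norms at most $Ct^\beta$. Applying \eqref{eq:quad} to both gives
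\[
\int\big|\D[(\mathcal Rv_t)(\cdot/t)]\big|\,d\pi\le Ct^{\beta-2}.
\]
For the other term,
\[
\int\big|\D[(\mathcal Rw_t)(\cdot/t)]\big|^2d\pi\le t^{N-2}\|\mathcal Rw_t\|_{H^1(\pi)}^2\le Ct^{N-2}\|w_t\|_{L^2(\mu)}^2=Ct^{-2}\|w\|^2_{L^2(\mu)}.
\]
Letting $t\to\infty$ we get $\D u=0$.
\end{proof}

\subsection{Two hyperplanes}\label{S:two}
Let $d=n=2$, let $S$ be elliptic, and put $G=S^{-1}$ and $\tau=\delta_1S_{12}+\delta_2S_{21}$. We write $\D^\perp=(\partial_2,-\partial_1)$ and $\curl X=\partial_1X_2-\partial_2X_1$, so that $\int X\cdot\D^\perp\chi=\int\chi\curl X$. Let $\mathcal X$ be the space of compactly supported $\chi\in W^{1,1}(\R^2)$ that vanish outside $\R^2_*$ and satisfy $\int|\D\chi|^2/\omega^a<\infty$. On it we consider the positive definite form
\[
\mathcal Q(\psi,\chi)=\int_{\R^2_*}\frac1{\omega^a}\,G\D^\perp\psi\cdot\D^\perp\chi\,dy .
\]
The function $\psi_0=y_1^{\delta_1}y_2^{\delta_2}$, extended by zero, satisfies $\D^\perp\psi_0=\omega^aJ_0$ with $J_0=(\delta_2y_1,-\delta_1y_2)$. A direct computation gives
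\begin{equation}\label{eq:psi0}
\curl(GJ_0)=-\frac\tau{\det S},\qquad\text{so that}\qquad\mathcal Q(\psi_0,\chi)=-\frac\tau{\det S}\int\chi\,dy\quad\text{for }\chi\in\mathcal X.
\end{equation}
Moreover, if $\psi\in W^{1,1}_\loc$ vanishes outside $\R^2_*$ and $\D^\perp\psi=\omega^aJ$, then integration from the two sides gives, almost everywhere,
\begin{equation}\label{eq:theta}
\frac\psi{\omega^a}=-y_1\int_0^1s^{a_1}J_2(sy_1,y_2)\,ds=y_2\int_0^1s^{a_2}J_1(y_1,sy_2)\,ds .
\end{equation}

\begin{Proposition}\label{P:two}
Let $a\in(-1,\infty)^2$ and $\tau\le0$. An entire solution satisfying \eqref{eq:grad} with $\beta<2$ is constant.
\end{Proposition}
\begin{proof}
Put $J=S\D u$. The weak formulation says that $\omega^aJ$, extended by zero, is divergence free in $\R^2$. So $\omega^aJ=\D^\perp\psi$ for some $\psi\in W^{1,1}_\loc(\R^2)$ that vanishes outside $\R^2_*$. Approximating $u$ by smooth functions in $H^1(B_R^*,\mu)$, we get $\mathcal Q(\psi,\chi)=\int\D u\cdot\D^\perp\chi=0$ for all $\chi\in\mathcal X$.

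Use the first formula in \eqref{eq:theta} where $y_1\le y_2$, and the second one elsewhere. With \eqref{eq:grad}, they give $|\psi|\le C|y|^{\beta-2}\psi_0$ for $|y|\ge2$. Hence $\chi=(\pm\psi-\eps\psi_0)^+$ belongs to $\mathcal X$ for every $\eps>0$. By \eqref{eq:psi0},
\[
\mathcal Q(\chi,\chi)=\mathcal Q(\pm\psi-\eps\psi_0,\chi)=\frac{\eps\tau}{\det S}\int\chi\,dy\le0 .
\]
So $|\psi|\le\eps\psi_0$ for all $\eps>0$, and $J=0$.
\end{proof}

\section{Regularity estimates}\label{S:reg}

We now show that the Liouville property at all corners implies the estimates. We treat the two parts of Theorem \ref{T1} together. In case $i)$ we put $\beta=\alpha$ and $C^\beta=C^{0,\alpha}$. In case $ii)$ we put $\beta=1+\alpha$ and $C^\beta=C^{1,\alpha}$. In both cases $\beta\le2-N/p$. We call $I$ the sum of the three norms on the right side of the estimate.

\begin{Theorem}\label{T:red}
For each nonempty $H\subset\{1,\dots,n\}$, let $\mathcal K_H$ be a closed set of $H\times H$ matrices that is invariant under multiplication by positive numbers. Suppose that $(S',a_H)$ has $(L_\beta)$ for every elliptic $S'\in\mathcal K_H$. Then Theorem \ref{T1} holds, for this $\beta$, with Assumption \ref{ass} replaced by
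\begin{equation}\label{eq:K}
S_H(z)\in\mathcal K_H\qquad\text{for all }H\text{ and all }z\in\overline{B_1^*}\cap\bigcap_{i\in H}\Sigma_i .
\end{equation}
The constant depends also on the sets $\mathcal K_H$.
\end{Theorem}

From Section \ref{S:liou}, the proof uses only Lemma \ref{L:x}.

\subsection{Expansions along the spine}
Let $A_0$ be a constant matrix that satisfies \eqref{eq:ell} and whose block lies in $\mathcal K_{\{1,\dots,n\}}$. Put
\[
E(w,r)=\min_{\ell\in\mathcal P(A_0)}\|w-\ell\|_r .
\]
For affine $\ell$, the quantity $\|\ell\|_r$ is comparable to $|\ell(0)|+r|\D\ell|$.

\begin{Lemma}\label{L:step}
There are $m\in\mathbb N$ and $\eps>0$, independent of $A_0$, with the following property. Let $K=2^m$, and let $w$ be a weak solution in $B_K^*$ with coefficients $A$ satisfying \eqref{eq:ell} and data $f,F$. Suppose that
\[
|A-A_0|\le\eps,\qquad\|f\|_{L^p(B_K^*,\mu)}+\|F\|_{L^2(B_K^*,\mu)}\le\eps,\qquad\|w\|_1\le1,
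\]
and that $E(w,2^j)\le2^{j\beta}$ for $1\le j\le m$. Then $E(w,1/2)\le2^{-\beta}$.
\end{Lemma}
\begin{proof}
Suppose not, and take counterexamples $w_k$, $A_{0,k}$ with $m=k$ and $\eps=1/k$. Let $\ell_0=0$, and let $\ell_j$ attain $E(w_k,2^j)$ for $j\ge1$. Then $\|\ell_{j+1}-\ell_j\|_{2^j}\le C2^{j\beta}$. We sum these bounds, recalling that the $\ell_j$ are constant if $\beta<1$, and find $\|w_k\|_{2^j}\le C2^{j\beta}$ for $j\le k$.

Along a subsequence $A_{0,k}\to A_\infty$, and the block of $A_\infty$ is an elliptic element of $\mathcal K_{\{1,\dots,n\}}$. By \eqref{eq:cacc} and compactness, we may also assume that $w_k\to w$ weakly in $H^1(B_R^*,\mu)$ and strongly in $L^2(B_R^*,\mu)$, for every $R$. The limit is an entire solution with matrix $A_\infty$ and satisfies \eqref{eq:growth}. By Lemma \ref{L:x}, $w\in\mathcal P(A_\infty)$. Hence $w$ is a limit of elements of $\mathcal P(A_{0,k})$, and $E(w_k,1/2)\to0$. This is a contradiction.
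\end{proof}

\begin{Proposition}\label{P:spine}
In the setting of Theorem \ref{T:red}, let $z_0\in\overline{B_{1/2}}$ lie on the spine. There is an affine function $\ell_{z_0}$ such that $|\ell_{z_0}(z_0)|+|\D\ell_{z_0}|\le CI$ and
\begin{equation}\label{eq:exp}
\|(u-\ell_{z_0})(z_0+\cdot)\|_r\le CIr^\beta\qquad\text{for }0<r\le1/4 .
\end{equation}
In case $i)$ it is constant. In case $ii)$ it satisfies $(A(z_0)\D\ell_{z_0}+F(z_0))\cdot e_{y_i}=0$ for all $i$.
\end{Proposition}
\begin{proof}
Translate $z_0$ to the origin and put $A_0=A(0)$. In case $ii)$, subtract from $u$ the linear function $\bar\ell$ with $A_0\D\bar\ell=-F(0)$. This replaces $F$ by $F+A\D\bar\ell$, so we may assume $F(0)=0$.

Let $r_0\le1/4$ be small, $r_j=2^{-j}r_0$ and $M=C_1I$. We claim that
\begin{equation}\label{eq:ind}
E(u,r_j)\le Mr_j^\beta\qquad\text{for all }j\ge0.
\end{equation}
If $C_1$ is large in terms of $r_0$ and $m$, then $\|u\|_{r_j}\le Mr_j^\beta$ for $j\le m$. Suppose that \eqref{eq:ind} holds up to some index $j\ge m$, and let $\ell_i$ attain $E(u,r_i)$. Then
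\begin{equation}\label{eq:tel}
\|\ell_0\|_{r_0}\le Mr_0^\beta,\qquad\|\ell_{i+1}-\ell_i\|_{r_i}\le CMr_i^\beta\quad\text{for }i<j .
\end{equation}
In case $ii)$ this gives $|\D\ell_j|\le CMr_0^\alpha$. In case $i)$ we have $\D\ell_j=0$.

The function $w(z)=(u-\ell_j)(r_jz)/(Mr_j^\beta)$ is a weak solution in $B_K^*$, with coefficients $A(r_jz)$ and data
\[
\tilde f(z)=\frac{r_j^{2-\beta}}Mf(r_jz),\qquad\tilde F(z)=\frac{r_j^{1-\beta}}M\big(F+(A-A_0)\D\ell_j\big)(r_jz).
\]
Here we used that $\ell_j$ is a solution for the matrix $A_0$. We have $\|\tilde f\|_{L^p(B_K^*,\mu)}\le r_j^{2-\beta-N/p}I/M\le1/C_1$. In case $i)$, similarly, $\|\tilde F\|_{L^q(B_K^*,\mu)}\le1/C_1$, and $q>2$. In case $ii)$,
\[
|\tilde F|\le CK^\alpha\big(1/C_1+Lr_0^\alpha\big)\qquad\text{in }B_K^*.
\]
Finally, $Kr_j\le r_0$, so $|A(r_jz)-A_0|\le\eps$ in $B_K^*$ if $r_0$ is small. We fix first $r_0$ and then $C_1$ so that Lemma \ref{L:step} applies. It gives \eqref{eq:ind} for the index $j+1$.

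Thus \eqref{eq:tel} holds for all $i$. The $\ell_j$ converge to some $\ell\in\mathcal P(A_0)$ with $\|\ell-\ell_j\|_{r_j}\le CMr_j^\beta$. The proposition follows, after adding back $\bar\ell$ in case $ii)$.
\end{proof}

\subsection{Estimates up to the corners}
We prove Theorem \ref{T:red} by induction on $n$, with $d$ fixed. For $n=0$ it reduces to the classical interior estimates. The inductive hypothesis enters through the following lemma.

\begin{Lemma}\label{L:away}
Suppose that Theorem \ref{T:red} is true for fewer than $n$ hyperplanes. Let $u$ be a weak solution in $B_R^*$, and assume the hypotheses of that theorem in $B_R^*$, but only for the proper subsets $H\subsetneq\{1,\dots,n\}$. Then, for every compact set $\mathcal E\subset(\overline{\R^d_*}\cap B_R)\setminus\{y=0\}$,
\[
\|u\|_{C^\beta(\mathcal E)}\le C_{\mathcal E,R}\,I,
\]
where the norms in $I$ are taken on $B_R^*$. In case $ii)$ the boundary conditions hold pointwise on $\mathcal E$.
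\end{Lemma}
\begin{proof}
Let $\zeta\in\mathcal E$ and $H=\{i:\zeta\in\Sigma_i\}$, which is a proper subset. In a small ball centered at $\zeta$ we have $\omega^a=h\,\omega^{a_H}$, with $h$ smooth and positive. There $u$ solves a problem with weight $\omega^{a_H}$, coefficients $hA$ and data $hf,hF$, in which the variables $y_i$ with $i\notin H$ are unweighted. Condition \eqref{eq:K} is preserved, and $D$ does not increase. We rescale, apply the inductive hypothesis, and cover $\mathcal E$ by finitely many of the half-size balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:red}]
Let $T=u$ in case $i)$ and $T=\D u$ in case $ii)$. At a point $z_0$ of the spine, define $T(z_0)$ as $\ell_{z_0}$ or $\D\ell_{z_0}$, respectively. If $z_0,z_0'\in\overline{B_{1/2}}$ lie on the spine and $\rho=|z_0-z_0'|\le1/8$, we compare their expansions \eqref{eq:exp} on $B_\rho(z_0)\subset B_{2\rho}(z_0')$. This gives
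\begin{equation}\label{eq:g1}
|T(z_0)-T(z_0')|\le CI|z_0-z_0'|^\alpha .
\end{equation}
For $\rho>1/8$ the same bound follows from $|T|\le CI$ on the spine.

Now let $z=(x,y)\in B_{1/2}^*$ with $r=|y|\le1/16$, and put $z_0=(x,0)$. The function
\[
v=r^{-\beta}(u-\ell_{z_0})(z_0+r\,\cdot)
\]
is a weak solution in $B_4^*$, and $\|v\|_4\le CI$ by \eqref{eq:exp}. Its data are $r^{2-\beta}f(z_0+r\,\cdot)$ and $r^{1-\beta}(F+A\D\ell_{z_0})(z_0+r\,\cdot)$. In case $ii)$ we may subtract from the latter field its value at the origin, because that vector has no $y$-components. The relevant norms of the data are then at most $CI$. Lemma \ref{L:away}, with $\mathcal E=\overline{\R^d_*}\cap\{|x|\le1,\ 1/2\le|y|\le2\}$, gives
\begin{equation}\label{eq:g2}
|T(z)-T(z_0)|\le CI|y|^\alpha,\qquad|T(z)-T(z')|\le CI|z-z'|^\alpha\quad\text{if }|z-z'|\le|y|/2 .
\end{equation}
The same lemma bounds $u$ in $C^\beta$ on $B_{1/2}^*\cap\{|y|\ge1/32\}$. In particular, $|T|\le CI$ in $B_{1/2}^*$.

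Take $z,z'\in B_{1/2}^*$ with $|y'|\le|y|$. If $|y|>1/16$, then either $|y'|\ge1/32$ or $|z-z'|\ge1/32$, and the H\"older bound for this pair follows from the last two sentences. If $|y|\le1/16$ and $|z-z'|\le|y|/2$, we use the second inequality in \eqref{eq:g2}. In the remaining case $|y'|\le|y|\le2|z-z'|$, and we combine \eqref{eq:g1} with the first inequality in \eqref{eq:g2} at both points. Hence $\|T\|_{C^{0,\alpha}(B_{1/2}^*)}\le CI$. In case $ii)$, the bound on $\sup|u|$ follows from those on $\D u$ and $\|u\|_{L^2(\mu)}$.

The boundary conditions hold on the spine by Proposition \ref{P:spine}, and elsewhere by Lemma \ref{L:away}. The statements in $B_r^*$, $r<1$, follow by rescaling around points of the spine and using Lemma \ref{L:away} at the other points.
\end{proof}

\subsection{Proof of the main results}\label{S:end}

\begin{proof}[End of the proof of Theorem \ref{T:liou}, $i)$]
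Only cases (b) and (c) remain, and we may assume $1<\beta<2$. We argue by induction on $n$, the case $n=1$ being trivial. Let $n\ge2$, and let $u$ be an entire solution satisfying \eqref{eq:growth}. Every proper principal block $S_H$ is either $1\times1$ or satisfies (b), so it has $(L_\beta)$.

Apply Lemma \ref{L:away}, with $\mathcal K_H=\{cS_H:c\ge0\}$, to $t^{-\beta}u(t\,\cdot)$ in $B_4^*$, for $t\ge1$. It bounds these functions in $C^1$ on $\{1/2\le|y|\le2\}$, uniformly in $t$. This is \eqref{eq:grad}. Proposition \ref{P:mono} or Proposition \ref{P:two} now shows that $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
For Theorem \ref{T1}, let $\mathcal K_H$ be the set of matrices that satisfy the relations in (a), (b) or (c), as the case may be, for indices in $H$. For Theorem \ref{T3}, let $\mathcal K_H$ be the set of symmetric nonnegative definite matrices whose largest eigenvalue is at most $\Lambda/\lambda$ times the smallest, and take the least $\alpha_0$ over all $H$. In both cases \eqref{eq:K} holds. Theorem \ref{T:liou} provides $(L_\beta)$, and Theorem \ref{T:red} applies.
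\end{proof}

\section{Optimality of the assumptions}\label{S:opt}

For $a=0$ and symmetric $S$, the obstruction at an obtuse angle is the classical singular harmonic function, recalled in \cite[Section 2]{CFPV}. In general we use a barrier for the stream function.

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $(i,j)=(1,2)$.

\emph{Step 1. A singular solution in the plane.} We use the notation of Section \ref{S:two} for the block $S_{\{1,2\}}$ and the weight $y_1^{a_1}y_2^{a_2}$. Now $\tau>0$, and $N=\delta_1+\delta_2$. Let $\rho=y_1+y_2$ and $\Omega=\R^2_*\cap\{\rho<1\}$. For $0<\eps<\min\{1,N\}$, the function $\psi_\eps=\rho^{-\eps}\psi_0$ satisfies $\D^\perp\psi_\eps=\omega^aJ_\eps$, where
\[
J_\eps=\rho^{-\eps}\Big(J_0-\eps\frac{y_1y_2}\rho(1,-1)\Big).
\]
This field is homogeneous of degree $1-\eps$. On $\overline{\R^2_*}\cap\{\rho=1\}$, its first derivatives converge uniformly to those of $J_0$ as $\eps\to0$. By \eqref{eq:psi0} we can therefore fix $\eps$ so that $\curl(GJ_\eps)\le0$ in $\R^2_*$.

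The elements of $\mathcal X$ that vanish outside $\Omega$ form a Hilbert space $\mathcal X_\Omega$, because $\omega^a\in L^1(\Omega)$. By the Lax--Milgram theorem there is $\chi\in\mathcal X_\Omega$ such that $\psi=\psi_\eps+\chi$ satisfies $\mathcal Q(\psi,\cdot)=0$ on $\mathcal X_\Omega$. Testing with $\chi^-$,
\[
\mathcal Q(\chi^-,\chi^-)=\mathcal Q(\psi_\eps,\chi^-)=\int\chi^-\curl(GJ_\eps)\,dy\le0 .
\]
The integration by parts is justified since $J_\eps$ is bounded and belongs to $W^{1,2}(\Omega)$. Hence $\psi\ge\psi_\eps$.

Put $J=\D^\perp\psi/\omega^a\in L^2(\Omega,\mu)$. The equation for $\psi$ says that $GJ$ is curl free, so $GJ=\D u$ in $\Omega$. By (F1), and (F3) applied to truncations, $u\in H^1(B_{1/2}^*,\mu)$. It is a weak solution with $f=F=0$, because $\int J\cdot\D\phi\,d\mu=\int\D^\perp\psi\cdot\D\phi\,dy=0$ for $\phi\in C_c^\infty(B_{1/2})$.

Suppose that $u$ is $C^{1,\alpha}$ near the origin. Blowing up and using Lemma \ref{L:const}, we find $J(0)=0$, so $|J|\le C|y|^\alpha$. On $\{y_1\le y_2\le2y_1\}$, formula \eqref{eq:theta} then gives
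\[
c|y|^{N-\eps}\le\psi\le C|y|^{N-1+\alpha}.
\]
Hence $u$ is not $C^{1,\alpha}$ near the origin for any $\alpha>1-\eps$.

We also need an upper bound. By (F4), $u\in C^{0,\gamma}(B_{1/4}^*)$ for some $\gamma\in(0,1)$. The proper blocks are $1\times1$, so Lemma \ref{L:away} applies to the rescalings of $u-u(0)$. On $\{r/2\le|y|\le2r\}$, for small $r$, it gives $|J|\le Cr^{\gamma-1}$ and $[J]_{C^{0,\gamma}}\le C/r$. Let $\Theta=\psi/\omega^a$. We use the two formulas \eqref{eq:theta} on $\{y_1\le2y_2\}$ and $\{y_2\le2y_1\}$, respectively. They give $|\Theta|\le Cr^\gamma$ and $[\Theta]_{C^{0,\gamma}}\le C$ on these annuli. So $\Theta$ is of class $C^{0,\gamma}$ in a neighbourhood of the origin in $\overline{\R^2_*}$.

\emph{Step 2. Back to $\R^d_*$.} Regard $u,J,\psi,\Theta$ as functions on $\R^d_*$ that depend only on $(y_1,y_2)$, and put $h=\prod_{k\ge3}y_k^{a_k}$. Take $\zeta\in B_{1/4}\cap\Sigma_1\cap\Sigma_2$ with $y_k(\zeta)>0$ for $k\ge3$. Let $\eta$ be a smooth cutoff, equal to $1$ near $\zeta$, and supported in a small ball that does not meet $\Sigma_k$ for $k\ge3$. For $\phi\in C_c^\infty(B_1)$, the planar equation gives $\int y_1^{a_1}y_2^{a_2}A\D u\cdot\D(h\eta\phi)\,dz=0$. Therefore
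\begin{equation}\label{eq:lift}
\int A\D(\eta u)\cdot\D\phi\,d\mu=\int uA\D\eta\cdot\D\phi\,d\mu+\int\phi\,c\cdot J\,d\mu,
\end{equation}
where the smooth, compactly supported, $\R^2$-valued field $c$ is defined by $c\cdot J=-h^{-1}A\D u\cdot\D(h\eta)$. Integrating by parts in $(y_1,y_2)$,
\[
\int\phi\,c\cdot J\,d\mu=\int\Theta\,h^{-1}\curl(h\phi c)\,d\mu .
\]
So $\eta u$ solves \eqref{eq:main} with $f\in L^\infty$ and $F\in C^{0,\gamma}$.

If $\eta u\notin C^{1,\gamma}(B_{1/2}^*)$, we are done. Otherwise $u$ is Lipschitz near the origin of the plane, and hence, by the bounds of Step 1, on the support of $\eta$. Then \eqref{eq:lift} shows that $\eta u$ solves \eqref{eq:main} with the bounded function $f=c\cdot J$ and the Lipschitz field $F=-uA\D\eta$. By Step 1, it is not in $C^{1,\alpha}(B_{1/2}^*)$ for $\alpha>1-\eps$.
\end{proof}

We end by showing that Theorem \ref{T3} does not extend to negative powers.

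\begin{Proposition}\label{P:neg}
Let $d=n=2$ and $\alpha\in(0,1)$. There are $a_1\in(-1,0)$ and a constant symmetric positive definite matrix $A$ such that \eqref{eq:main}, with $a=(a_1,3)$ and $f=F=0$, has a weak solution that is not in $C^{0,\alpha}(B_{1/2}^*)$.
\end{Proposition}
\begin{proof}
Let $A_{11}=A_{22}=1$ and $A_{12}=A_{21}=\cos\eps$, with $\eps$ small. A linear change of variables turns $A$ into the identity and the quadrant into the sector $0<\varphi<\pi-\eps$. Up to a constant, the weight becomes $r^{a_1+3}w(\varphi)$, with $w=\sin^{a_1}(\varphi)\sin^3(\varphi+\eps)$.

Let $g$ equal $0$ on $(0,\eps)$ and $1$ on $(2\eps,\pi-\eps)$, and be linear in between. Then $\int|g'|^2w\le C\eps$ and $\int_{\{g=1\}}w\ge c$, uniformly in $a_1\in(-1,0)$. For $a_1$ close to $-1$, depending on $\eps$, we also have $\int_{\{g=0\}}w\ge1$. So $\min_b\int(g-b)^2w\ge c'>0$, and the first nonzero Neumann eigenvalue $\kappa_1$ for the weight $w$ is at most $C\eps$.

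Let $g_1$ be a corresponding eigenfunction, and let $\gamma>0$ solve $\gamma(\gamma+a_1+3)=\kappa_1$. Then $r^\gamma g_1(\varphi)$ has locally finite energy and is a weak solution. It is nonconstant and homogeneous of degree $\gamma\le C\eps$. It remains to choose $\eps$ so that $\gamma<\alpha$.
\end{proof}

\end{document}
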